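# Extending the HL-LHC Reach for Ultra-Compressed Scotogenic Dark Matter to the TeV Scale with Kinked Tracks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ultra-compressed scotogenic model a long-lived charged scalar decays to the dark-matter fermion and a lepton of about 2 GeV. The strongest HL-LHC projection for this spectrum reaches a scalar mass of 670 GeV. It relies on the delayed lepton and is limited by a Monte Carlo bound of 438 background events. We add the track of the scalar itself. A kink variable built from the two momenta never exceeds the parent mass, so a cut at 7 GeV removes every known Standard Model decay at a cost of about 2% of the signal. In the idealised detector model of the earlier projection the background then vanishes. With all three production channels, the 95% C.L. reach at 3000 fb⁻¹ becomes 1130 GeV for $c\tau=300$ mm, and exceeds 1 TeV from 100 to 1000 mm. A second selection requires the daughter to arrive later than a proton would, which also rejects hadronic interactions in the tracker. With fake tracks and pile-up estimated, it reaches 880 GeV, or 770 GeV at 50% reconstruction efficiency. The efficiencies are derived analytically and the rates are normalised to published results.

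## 1 Introduction

The scotogenic model [1] accounts for neutrino masses and dark matter with one inert doublet and a set of singlet fermions $N_k$. Co-annihilation and conversion-driven freeze-out motivate a charged scalar $\tilde\eta^\pm$ only a few GeV heavier than $N_1$ [2,3]. The scalar can then travel tens of centimetres, and its daughter lepton is too soft for standard displaced-lepton searches.

Wang [4] proposed to detect this lepton as a soft displaced stub with a late hit in the CMS MIP Timing Detector (MTD) [5], following the timing idea of Ref. [6]. For a splitting $\Delta M=2$ GeV, that selection, SR-4DT, has a projected reach of 670 GeV. The reach would be 1100 GeV without background, but the simulation establishes only $B<438$. Fake tracks and interactions in material are not modelled.

The delay of the daughter alone does not identify a heavy parent. A central 1 GeV proton from $\Lambda\to p\pi^-$ has an impact parameter of several millimetres and lags a $\beta=1$ particle by 1.2 ns per metre. SR-4DT has no particle identification to remove it. We nevertheless accept the background bound of Ref. [4] in all comparisons.

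Here we reconstruct both sides of the decay and define two signal regions. SR-K has exactly zero background in the detector model of Ref. [4] and provides the like-for-like comparison. SR-KT uses timing against the backgrounds that this model omits.

Kinked tracks are an established signature [7,8]. In particular, Asai et al. [8] bounded the kink angle of hadron decays in a study of staus with daughters above 10 GeV. Our contributions are the treatment of GeV-scale daughters, the timing test against a proton hypothesis, the analytic efficiencies and the resulting reach. We perform no simulation.

## 2 Model and signal topology

The doublet contains $\tilde\eta^\pm$ and two real neutral scalars $\tilde\eta_R$ and $\tilde\eta_I$. We give them a common mass $m$, so that the neutral states decay invisibly. The charged state decays isotropically,

$$\tilde\eta^\pm\to\ell^\pm N_1,\qquad \ell=e,\mu .$$

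We neglect the lepton mass and set its rest-frame energy to $E^*\simeq\Delta M=2$ GeV. An initial-state jet provides the trigger.

For a scalar of transverse momentum $p_T$ and rapidity $y$, define

$$u=\frac{p_T}{m},\qquad \gamma=\sqrt{1+u^2},\qquad K=\gamma+u,\qquad \cosh\chi=\gamma\cosh y .$$

Here $\chi$ is the rapidity along the flight direction, and $e^\chi\ge K$. The proper decay length $\xi$ is exponentially distributed with mean $\lambda=c\tau$. The decay radius is $r=u\xi$.

Let $(n_r,n_\phi,n_z)$ be the lepton direction in the scalar rest frame. In the longitudinally boosted frame where $y=0$, the lepton momentum is

$$(k^0;k_r,k_\phi,k_z)=E^*\,(\gamma+un_r;\ \gamma n_r+u,\ n_\phi,\ n_z). \tag{1}$$

If $\eta'$ is its pseudorapidity in that frame, the laboratory value is $\eta_\ell=y+\eta'$.

## 3 Production and detector model

*Normalisation.* We use the preselection of Ref. [4]: a jet above 100 GeV, $E_T^{\rm miss}>150$ GeV and a prompt-lepton veto. At 14 TeV, 3000 fb⁻¹ and $c\tau=300$ mm, that work finds 42.8 SR-4DT events at 670 GeV and 3.0 at 1100 GeV. We take the smaller of the power law and the exponential through these points:

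$$N_{\rm 4DT}(m)=3.0\,\min\left\{\left(\frac{1100\ {\rm GeV}}{m}\right)^{5.36},\ e^{-(m-1100\,{\rm GeV})/162\,{\rm GeV}}\right\}. \tag{2}$$

The total efficiency in Ref. [4] is at most 36%. The preselection efficiency is 64.9% at 200 GeV, and we take it not to fall with mass, since the recoil spectrum hardens. The number of preselected events is then at least

$$N_{\rm pre}=(0.649/0.36)\,N_{\rm 4DT}=1.80\,N_{\rm 4DT}. \tag{3}$$

*Production channels.* We identify Eq. (3) with the single channel $\tilde\eta^\pm\tilde\eta_R$. This normalisation can be checked against wino production.

ATLAS quotes 13 fb for 700 GeV winos at 13 TeV [9], of which about two thirds is charged-current production [10]. The $W$ coupling to one real neutral component of a doublet is half as large. The corresponding fermion cross section is therefore $\sigma_F=2.17$ fb.

The partonic threshold factors are $\beta(3-\beta^2)/2$ for fermions and $\beta^3/4$ for scalars. At leading order they imply

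$$\sigma_F=4\,(1-m^2\partial_{m^2})\,\sigma_S .$$

With the power law of Eq. (2), $\sigma_S=0.147$ fb. Scaling at fixed $m/\sqrt s$ gives 0.127 fb for $m=754$ GeV at 14 TeV. The ATLAS acceptance for similar jet and $E_T^{\rm miss}$ cuts is 0.11–0.12 at 600 GeV [9]. This yields 42–46 events, compared with 41 from Eq. (3).

The channel $\tilde\eta^\pm\tilde\eta_I$ has the same rate. The doublet has the gauge charges of a higgsino, for which the ratio of all charged–neutral production to charged-pair production is about 7:2 [10]. Hence

$$\tilde\eta^\pm\tilde\eta_R:\tilde\eta^\pm\tilde\eta_I:\tilde\eta^+\tilde\eta^-=1:1:\tfrac47 . \tag{4}$$

These three channels were also used in Ref. [11], for a different spectrum.

*Scalar kinematics.* At leading order $d\hat\sigma/d\hat t\propto p_T^2/\hat s^3$. At fixed final-state rapidities, the parton momentum fractions depend on $m$ and $p_T$ only through $v=m^2+p_T^2$. Thus $d\sigma/dp_T^2=p_T^2\,\Phi(v)$, with $\Phi$ independent of $m$, and

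$$\sigma(m^2)=\int_{m^2}^\infty (v-m^2)\,\Phi(v)\,dv .$$

The cross section for $p_T>q$ is therefore $\sigma(v)-q^2\sigma'(v)$, evaluated at $v=m^2+q^2$. If $\sigma$ falls with mass as $e^{-m/m_0}$, the fraction of scalars above a given $u$ is

$$S(u)=e^{-a(\gamma-1)}\left(1+\frac{au^2}{2\gamma}\right),\qquad a=\frac m{m_0}. \tag{5}$$

We use $a=6$, as suggested by Eq. (2) near 1 TeV.

We make two further approximations. We neglect the transverse boost of the pair against the jet, whose velocity is of order 0.1. We also take $y$ uniform in $|y|<Y=1.2$, independently of $u$. For a typical pair mass of 2.7 TeV, the edge of this range requires a parton with $x\simeq0.64$.

*Detector.* The field is 3.8 T. The MTD barrel has radius $R=1.17$ m, coverage $|\eta|<1.48$ and hit efficiency 0.9. The 30 ps hit resolution and 10 ps vertex resolution combine to $\sigma_t=31.6$ ps [4,5].

We place the third and fourth pixel layers at 110 and 160 mm, following Ref. [11]. The outer layers [12] are taken at 250, 370, 520, 690, 860 and 1080 mm.

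By the *idealised detector* we mean the model of Ref. [4]. Segments crossing three layers are found, matching is done at truth level, and there are no fake tracks or material interactions. We apply the three-layer rule to the parent as well as the daughter.

## 4 Mass-induced kinematic and time-of-flight separation

*Kink variable.* Let $\mathbf P$ and $\mathbf k$ be the parent and daughter momenta at the kink, and define

$$Q^2=2\left(|\mathbf P||\mathbf k|-\mathbf P\cdot\mathbf k\right).$$

Every decay of a particle of mass $M$ satisfies

$$Q\le M, \tag{6}$$

whatever the number and masses of the products.

To see this, note that $E-p_\parallel$, taken along $\mathbf P$, is conserved and is non-negative for each product. Therefore

$$|\mathbf k|-k_\parallel\le E_k-k_\parallel\le E_P-|\mathbf P|=\frac{M^2}{E_P+|\mathbf P|}\le\frac{M^2}{2|\mathbf P|}.$$

Multiplying by $2|\mathbf P|$ gives Eq. (6). The heaviest known weakly decaying hadron is the $B_c$, at 6.27 GeV. Requiring $Q>7$ GeV thus removes every known Standard Model (SM) decay in flight.

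For the signal, $|\mathbf P|=m\sinh\chi$ and $|\mathbf k|-k_\parallel=E^*e^{-\chi}(1-\cos\theta^*)$, where $\theta^*$ is the rest-frame decay angle. Hence

$$Q^2=mE^*(1-e^{-2\chi})(1-\cos\theta^*).$$

The scale of $Q$ is $\sqrt{m\,\Delta M}\simeq45$ GeV, even though the lepton is soft. Since $\cos\theta^*$ is uniform,

$$P(Q<7\ {\rm GeV})\le\frac{49\ {\rm GeV}^2}{2mE^*(1-K^{-2})}<0.03 \tag{7}$$

for $m\ge950$ GeV and $u\ge0.3$.

*Delay relative to a proton.* Collisions with detector material evade Eq. (6). To reject them, define

$$\Delta t_p=t_{\rm hit}-t_{\rm PV}-\frac{L_1}{c}-\frac{L_2}{c}\sqrt{1+\frac{m_p^2}{|\mathbf k|^2}} .$$

Here $L_1$ is the path from the primary vertex (PV) to the kink, and $L_2$ is the helical path from the kink to the MTD.

A long-lived charged SM parent has $M<1.68$ GeV. For $p_T>55$ GeV and $r<690$ mm, it lags light by at most $rM^2/(2p_T^2)=0.32$ mm. A daughter no heavier than a proton is at least as fast as the hypothesis. The true value of the delay therefore obeys

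$$\Delta t_p<1.1\ {\rm ps}, \tag{8}$$

whether the kink is a decay, bremsstrahlung or a nuclear collision.

For the signal, the parent lags light by $\xi(\cosh\chi-\sinh\chi)=\xi e^{-\chi}$. Write $L_2=L_T|\mathbf k|/k_T$, with $L_T$ the transverse arc length. Using $\sqrt{1+x}\le1+x/2$ and $|\mathbf k|\ge k_T$ gives

$$c\,\Delta t_p\ge\xi e^{-\chi}-\frac{L_Tm_p^2}{2k_T^2}.$$

A daughter with $k_T>2$ GeV has bending radius $\rho>1.755$ m. After turning through an angle $\psi$, it has advanced $\rho\sin\psi$ along its initial direction. If it starts outwards ($k_r\ge0$), its distance from the beam is then at least $\rho\sin\psi$. Hence $L_T\le\rho\arcsin(R/\rho)\le1.281$ m, and

$$c\,\Delta t_p\ge\xi e^{-\chi}-D_0\left(\frac{E^*}{k_T}\right)^2,\qquad D_0=141\ {\rm mm}. \tag{9}$$

## 5 Search strategy

*SR-K.* After the preselection we require:

1. a parent from the PV with $p_T>55$ GeV, ending at $110<r<300$ mm;
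2. a daughter starting at that point, with $k_T>0.7$ GeV and $|\eta_\ell|<1.48$;
3. $Q>7$ GeV.

The radial window ensures that both segments cross three layers. It also enforces the limit $|d_0|<300$ mm of Ref. [4], since $|d_0|\le r$.

In the idealised detector, a matched daughter is a decay product of its parent. Equation (6) then gives $B=0$ at any luminosity.

*SR-KT.* After the preselection we require:

1. a parent passing the CMS disappearing-track tag [10], ending at $160<r<690$ mm;
2. a daughter with $k_T>2$ GeV and $|\eta_\ell|<1.48$, whose first hit lies in the layer after the parent's last hit;
3. a point of the daughter helix between these two layers whose direction from the PV matches the parent within $\rho_\eta=0.01$ in $\eta$ and $\rho_\phi=0.002$ in $\phi$;
4. an MTD hit with $\Delta t_p>120$ ps, that is, $c\,\Delta t_p>w=36$ mm.

The tag selects isolated tracks with $p_T>55$ GeV, at least four pixel hits, missing outer hits, less than 10 GeV of associated calorimeter energy and no nearby identified lepton. Only one daughter is tested per tag, and no $d_0$ window is imposed. The baseline takes the tag and the matching to be fully efficient for signal. Section 6.1 relaxes this.

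*Number of tags.* CMS observed 48 tagged events in 101 fb⁻¹ with $E_T^{\rm miss}>120$ GeV [10]. This count includes all instrumental backgrounds and scales to 1430 events at 3000 fb⁻¹. We assume $N_{\rm tag}=3000$ to allow for HL-LHC conditions.

*Genuine daughters.* By Eq. (8), a genuine daughter no heavier than a proton needs a $3.76\,\sigma_t$ fluctuation to pass. For a Gaussian response, this has probability $8.5\times10^{-5}$.

*Unrelated daughters.* Seen from the PV, a track crossing the gap between two layers traces a curve in the $(\eta,\phi)$ plane. Let $V_\eta$ and $V_\phi$ be its total variations. The parent directions that match it fill the region swept by the matching box along the curve. A step $(d\eta,d\phi)$ adds at most $2\rho_\phi|d\eta|+2\rho_\eta|d\phi|$ to that area.

Suppose that on average $n$ such tracks start in the gap, uniformly over the barrel and independently of the tag. The matching probability is at most the expected number of matches:

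$$P_{\rm acc}\le\frac{n}{2\pi\times2.96}\left(4\rho_\eta\rho_\phi+2\rho_\eta\langle V_\phi\rangle+2\rho_\phi\langle V_\eta\rangle\right). \tag{10}$$

The inputs to Eq. (10) are estimates:

- Two hundred collisions give roughly 110 barrel tracks and 30 neutral strange hadrons above 2 GeV. The ratio of successive layer radii is at most 1.56, so a given gap contains at most a fraction $\ln(1.56)/e=0.16$ of the decays. With a charged branching fraction below 0.7, this gives about 3.4 decays. We take $n=5$ to include conversions and nuclear secondaries.
- A decay kick of 0.2 GeV on a 2 GeV track gives $V_\phi\simeq0.1\ln1.56$. We take $\langle V_\phi\rangle=0.05$.
- A vertex offset of 50 mm along the beam gives $V_\eta\simeq50\,(1/160-1/250)=0.11$. We take $\langle V_\eta\rangle=0.15$.

Then $P_{\rm acc}\lesssim4.5\times10^{-4}$, and

$$B\lesssim3000\,(8.5\times10^{-5}+4.5\times10^{-4})=1.6 .$$

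We adopt $B=2$. This estimate gives every tag a genuine daughter and lets every unrelated match pass the timing cut.

## 6 Results

*Efficiency of SR-K.* By Eq. (1), the condition $\eta'>x$ is $n_z>(\gamma+un_r)\tanh x$. This is a spherical cap, whose area gives

$$P(|\eta'|>x)=1-\frac{\gamma\sinh x}{\sqrt{1+\gamma^2\sinh^2x}} .$$

Put $d=1.48-Y=0.28$. At fixed $\eta'$, the lepton falls outside the barrel with probability at most $(|\eta'|-d)_+/2Y$. The mean loss is therefore at most

$$\Lambda(u)=\frac1{2Y}\int_d^\infty P(|\eta'|>x)\,dx=\frac{\ln\left(\cosh d+\sqrt{\gamma^{-2}+\sinh^2d}\right)-d}{2Y}.$$

For the momentum cut, put $\kappa_0=0.35$ and $x=k_r/E^*$. Integrating over the azimuth about the radial axis gives

$$P(k_T<\kappa_0E^*)=\frac1{\pi\gamma}\int dx\,\arcsin\min\left\{1,\ \gamma\sqrt{\frac{\kappa_0^2-x^2}{1+2ux-x^2}}\right\},$$

over $\max(-\kappa_0,u-\gamma)<x<\kappa_0$. This integral equals 0.063 at $u=0$ and peaks at about 0.083 near $u=1.4$. We replace it by 0.09.

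Subtracting these two losses and that of Eq. (7), as if they were disjoint, gives

$$\varepsilon_K(u)\ge A_KW,\qquad A_K=0.88-\Lambda(u),\qquad W=e^{-110\,{\rm mm}/u\lambda}-e^{-300\,{\rm mm}/u\lambda}. \tag{11}$$

*Daughter acceptance of SR-KT.* Write $n_r=z$ and $(n_\phi,n_z)=\sqrt{1-z^2}\,(\cos\omega,\sin\omega)$. Equation (1) gives

$$(k_T/E^*)^2=(\gamma z+u)^2\sin^2\omega+(\gamma+uz)^2\cos^2\omega .$$

A root mean square is at least the corresponding mean, so

$$k_T/E^*\ge\kappa\equiv K-(1-z)h,\qquad h=\gamma\sin^2\omega+u\cos^2\omega .$$

We count only decays with $\kappa>1$, all of which pass $k_T>2$ GeV. At fixed $\omega$, $\kappa$ has constant density $1/2h$ on $[K-2h,K]$. This interval contains $[1,K]$, because $K-2h\le\gamma-u\le1$. The average of $1/h$ over $\omega$ is $1/\sqrt{\gamma u}$, so

$$P(\kappa>1)=\frac{K-1}{2\sqrt{\gamma u}} .$$

Within this sample, $\kappa$ is uniform on $[1,K]$ and independent of $\omega$. Moreover $z>-u/(\gamma+1)$, so $k_r>0$ and Eq. (9) applies.

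Next, $|\eta'|\le|k_z|/k_T\le|\sin\omega|/\kappa$. The weight $1/h$ decreases with $\sin^2\omega$, so $\langle\sin^2\omega\rangle\le\frac12$. Since $\langle\kappa^{-2}\rangle=1/K$, we have $\langle\eta'^2\rangle\le1/2K$. Applying $(x-d)_+\le x^2/4d$ to the barrel loss shows that the daughter acceptance is at least

$$A_T=\frac{K-1}{2\sqrt{\gamma u}}\left(1-\frac1{16\,dYK}\right). \tag{12}$$

*Timing efficiency of SR-KT.* Since $e^\chi=2\cosh\chi-e^{-\chi}$ and $e^{-\chi}\ge1/(2\cosh\chi)$,

$$e^\chi\le F(y)\equiv2\gamma\cosh y-\frac1{2\gamma\cosh y}.$$

By Eq. (9), the radial and timing cuts both hold if

$$\max(\xi_1,X)<\xi<\xi_2,\qquad X=F(y)D(\kappa),\qquad D=w+\frac{D_0}{\kappa^2},$$

where $\xi_1=160\,{\rm mm}/u$ and $\xi_2=690\,{\rm mm}/u$.

The probability of this interval is non-increasing in $|y|$ and non-decreasing in $\kappa$. At fixed $\omega$, the same holds for the barrel acceptance averaged over the sign of $y$. Indeed $|\eta'|\le1<1.48$, and

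$$\tanh|\eta'|=\frac{\sqrt{1-z^2}\,|\sin\omega|}{\gamma+uz}$$

decreases with $z$ when $k_r>0$. Chebyshev's integral inequality, applied to $|y|$ and then to $\kappa$, shows that the mean of the product is at least the product of the means.

We may therefore average $X$ over independent uniform $y$ and $\kappa$. Its mean $\mu$ and standard deviation $\sigma_X$ follow from

$$\langle F\rangle=2.516\,\gamma-\frac{0.411}\gamma,\qquad\langle F^2\rangle=6.555\,\gamma^2-2+\frac{0.174}{\gamma^2},$$

$$\langle D\rangle=w+\frac{D_0}K,\qquad{\rm Var}\,D=\frac{D_0^2(K-1)^2}{3K^3}.$$

The identity $\max(\xi_1,X)=\frac12(\xi_1+X+|X-\xi_1|)$ and the Cauchy–Schwarz inequality give

$$\langle\max(\xi_1,X)\rangle\le\bar\xi\equiv\tfrac12\left[\xi_1+\mu+\sqrt{(\mu-\xi_1)^2+\sigma_X^2}\right].$$

Jensen's inequality, together with the MTD hit efficiency, then yields

$$\varepsilon_{KT}(u)\ge0.9\,A_TH,\qquad H=\left(e^{-\bar\xi/\lambda}-e^{-\xi_2/\lambda}\right)_+ . \tag{13}$$

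**Table 1.** Ingredients of Eqs. (5) and (11)–(13). Lengths are in mm. $W$ and $H$ refer to $c\tau=300$ mm.

| $u$ | $S$ | $A_K$ | $W$ | $A_T$ | $\mu$ | $\sigma_X$ | $\bar\xi$ | $H$ |
|---|---|---|---|---|---|---|---|---|
| 0.3 | 0.966 | 0.700 | 0.259 | 0.265 | 315 | 90 | 542 | 0.164 |
| 0.5 | 0.823 | 0.713 | 0.345 | 0.366 | 301 | 96 | 359 | 0.292 |
| 0.7 | 0.587 | 0.728 | 0.353 | 0.450 | 299 | 105 | 327 | 0.298 |
| 0.9 | 0.353 | 0.744 | 0.336 | 0.519 | 304 | 117 | 327 | 0.258 |
| 1.2 | 0.129 | 0.766 | 0.302 | 0.600 | 319 | 136 | 341 | 0.173 |
| 1.6 | 0.025 | 0.790 | 0.260 | 0.677 | 346 | 161 | 370 | 0.054 |

We integrate over $S$ by the trapezoidal rule on the nodes of Table 1, discarding the 6% of scalars outside their range. At $c\tau=300$ mm, the resulting efficiencies per scalar are

$$\varepsilon_K=0.226,\qquad\varepsilon_{KT}=0.094 .$$

*Yields.* At fixed production kinematics, the two decays in an $\tilde\eta^+\tilde\eta^-$ event are independent. Maximising the radial-window probability over $u\lambda$, and including the hit efficiency for SR-KT, shows that each is accepted with probability $e_i<0.45$. The event therefore passes with probability

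$$e_1+e_2-e_1e_2\ge e_1+0.55\,e_2 .$$

Equations (3) and (4) then give

$$N_{\rm sig}\ge1.80\left(2+\tfrac47\times1.55\right)\varepsilon\,N_{\rm 4DT}(m)\simeq5.2\,\varepsilon\,N_{\rm 4DT}(m). \tag{14}$$

Equation (2) enters only as a production normalisation, so Eq. (14) holds at every lifetime.

The reach solves $N_{\rm sig}=s_{95}$, with $s_{95}$ given in Sect. 6.1. At 1100 GeV and $c\tau=300$ mm, Eq. (14) gives 3.52 events in SR-K and 1.47 in SR-KT. Hence

$$m_K=\left[1100+162\ln\frac{3.52}{3.0}\right]{\rm GeV}\simeq1130\ {\rm GeV},$$

$$m_{KT}=1100\left(\frac{1.47}{4.8}\right)^{1/5.36}{\rm GeV}\simeq880\ {\rm GeV}.$$

**Table 2.** Projected 95% C.L. mass reach in GeV, for $\Delta M=2$ GeV and 3000 fb⁻¹. Efficiencies per scalar are in parentheses. Only the last row includes instrumental backgrounds.

| Selection | $B$ | $s_{95}$ | $c\tau=100$ mm | 300 mm | 1000 mm |
|---|---|---|---|---|---|
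| SR-4DT [4] | $<438$ | 42.8 | $\simeq670$ | 670 | $\simeq670$ |
| SR-4DT, all channels | $<438$ | 42.8 | $\simeq800$ | 800 | $\simeq800$ |
| SR-K | 0 | 3.0 | 1050 (0.148) | **1130** (0.226) | 1030 (0.135) |
| SR-KT | 2 | 4.8 | below 670 (0.012) | **880** (0.094) | 910 (0.111) |

The second row of Table 2 isolates the effect of the added channels. Counting only one scalar per charged pair multiplies the SR-4DT yield by 18/7. The same factor moves the hypothetical zero-background boundary of Ref. [4] from 1100 to 1250 GeV.

Conversely, SR-K with the original single channel already reaches 930 GeV. With all channels, its ratio $N_{\rm sig}/s_{95}$ at $c\tau=300$ mm is 17 times that of the baseline of Ref. [4].

### 6.1 Statistical treatment and systematic uncertainties

*(a) Limits.* We use the CL$_s$ method [13] with $B$ observed events. Thus $s_{95}$ solves

$$P(n\le B\,|\,B+s_{95})=0.05\,P(n\le B\,|\,B)$$

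for Poisson-distributed $n$. This gives $s_{95}=3.0$, 4.8 and 10.6 for $B=0$, 2 and 20.

*(b) Signal model.* Varying $a$ from 5 to 7 changes the benchmark efficiencies by about 3% at most. Raising $Y$ to 1.3 lowers $\varepsilon_K$ by 2% and $\varepsilon_{KT}$ by about 11%. Replacing each trapezoid by its smaller end value gives 0.216 and 0.081. A 20% change in normalisation moves either reach by 30–40 GeV.

*(c) Reconstruction.* Real tracklet efficiencies are near 0.5 [9]. Halving the yield gives 1000 GeV for SR-K and 770 GeV for SR-KT. The 670 GeV of Ref. [4] includes no such loss.

*(d) Remaining backgrounds.* The SR-KT estimate omits non-Gaussian timing tails, daughters heavier than a proton, and cascades through slow neutral hadrons. It also omits slow parents mismeasured as stiff tracks and correlations between fake tags and daughters. The tag rate at 200 pile-up collisions is an assumption.

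A tenfold increase to $B=20$ leaves a reach of 760 GeV. If the yield is also halved, the reach returns to about 670 GeV. These effects require full simulation or data. Rotating the tag in azimuth would measure the uncorrelated matching rate directly.

## 7 Comparison with existing searches

CMS excludes long-lived higgsinos up to 750 GeV with disappearing tracks [10]. As Sect. 3 shows, a scalar doublet of that mass has a cross section about 15 times smaller. The recent ATLAS search accordingly excludes staus only up to 320 GeV at lifetimes near 1 ns [14]. Reference [3] derived such constraints for the scotogenic model and recommended a dedicated search using both the charged scalar and its lepton.

Mondal et al. [15] rescale an HL-LHC wino projection and obtain a scotogenic reach of up to 700 GeV, for splittings of 0.02–0.2 GeV. Reference [11] combines a disappearing track with a delayed dilepton vertex, but needs a second long-lived particle that is absent here. Reference [16] studies inert-doublet kinks at an $e^+e^-$ collider.

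We know of no HL-LHC projection for the present spectrum, with an estimated or bounded background, that matches either new benchmark reach in Table 2. The kink selections do need a parent that crosses several layers. We claim no gain from them below $c\tau=100$ mm, and our SR-KT bound gives none at 100 mm. The factor 18/7 for SR-4DT applies at all lifetimes.

## 8 Co-annihilation corridor

For a Yukawa coupling $y_N$, the width in the compressed limit is $\Gamma\simeq y_N^2\Delta M^2/(4\pi m)$ [3]. A 1 TeV scalar with $\Delta M=2$ GeV and $c\tau=300$ mm corresponds to $y_N\simeq1.4\times10^{-6}$.

Reference [3] finds conversion-driven freeze-out for couplings of $10^{-7}$–$10^{-6}$ and dark-matter masses up to about 1 TeV, given sizeable quartic couplings. The added mass range is therefore of cosmological interest. The relic density depends on the rest of the spectrum, and we have not computed it for our benchmark.

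## 9 Conclusion

The track of the charged scalar allows a Monte Carlo background bound to be replaced by an exact kinematic one. Known SM decays have $Q<7$ GeV, whereas the signal extends to $Q\sim\sqrt{m\,\Delta M}$. In the detector model of Ref. [4], this cut and the full set of production channels raise the projected exclusion from 670 to about 1130 GeV.

In a real detector, fake tracks, pile-up and nuclear collisions remain. Requiring the daughter to be later than a proton gives an estimated background of two events and a reach of about 880 GeV, or 770 GeV at 50% reconstruction efficiency. The kinematic inequalities are exact, while the mass values are projections that depend on the stated production and detector assumptions.
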